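\documentclass[acmsmall,screen,nonacm]{acmart}
\setcopyright{none}
\usepackage{amsmath,stmaryrd,booktabs,adjustbox}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\spn}{\mathsf{sp}}
\newcommand{\wpn}{\mathsf{wp}}
\newcommand{\whpn}{\mathsf{whp}}
\newcommand{\SP}[1]{\spn\sem{#1}}
\newcommand{\SPx}[1]{\spn'\sem{#1}}
\newcommand{\WP}[1]{\wpn\sem{#1}}
\newcommand{\WHP}[1]{\whpn\sem{#1}}
\newcommand{\lfp}{\mathsf{lfp}\;}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Quant}{\mathbb{A}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\ASG}{x := e}
\newcommand{\HAV}{x := \mathtt{nondet()}}
\newcommand{\WGT}[1]{{\odot}\,#1}
\newcommand{\SEQ}[2]{#1 \fatsemi #2}
\newcommand{\CHO}[2]{\{#1\}\mathbin{\Box}\{#2\}}
\newcommand{\ITER}{C^{\langle e,e'\rangle}}

\begin{document}

\title{Quantitative Weakest Hyper Pre via Geometric Series:
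A Short Proof of the Characterization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the \emph{quantitative weakest hyper pre} of Zhang,
Zilberstein, Kaminski, and Silva evaluates a hyperquantity at the output of a
weighted program. The difficult step is to match a \emph{forward} fixed point,
which defines the strongest post of a loop, with a \emph{backward} one, which
defines its semantics. Classical matrix algebra reduces this step to moving a
bracket in a geometric series. The proof needs neither Kleene's fixed point
theorem nor an exchange of suprema with sums, and it applies to noncommutative
and partial semirings. It also gives the dualities with the weakest pre.
As a byproduct, we observe that the strongest post of a loop can be undefined
over a partial semiring, and we supply a rule that repairs this.
\end{abstract}

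\maketitle

\section{Introduction}

\emph{Hoare Logic}~\cite{hoare} and \emph{predicate transformers}~\cite{dijkstra}
describe a program one execution at a time. Noninterference, or the variance of
an output, depends on many executions together. Such
\emph{hyperproperties}~\cite{hyper} are the subject of Hyper Hoare
Logic~\cite{hhl} and can also be stated in Outcome Logic~\cite{ol}, since both
logics make assertions about whole collections of states.

Zhang, Zilberstein, Kaminski, and Silva~\cite{whp} developed a predicate
transformer $\whpn$ for these logics, over programs with weights in a
semiring~\cite{weighted}. Their central result is that, for a program $C$, an
initial weighting $f$ of the states, and a function $F$ on weightings,
\[
 \WHP{C}(F)(f) \;=\; F\bigl(\SP{C}(f)\bigr),
 \qquad\text{where}\qquad
 \SP{C}(f)(\tau) \;=\; \bigoplus_{\sigma} f(\sigma)\odot\sem{C}(\sigma,\tau).
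\]
Both $\whpn$ and the strongest post $\spn$ are defined by syntactic rules, so
both equations need proof~\cite[Theorems 4.12 and 4.2]{whp}. The first is close
to the definitions. The second ties the calculus to the semantics $\sem{C}$, and
it holds nearly all of the work. The original treatment of loops establishes
one identity between Kleene iterates by induction, uses it in a second
induction to obtain another, and passes to the limit by continuity. A separate
induction and limit are needed for the weakest pre.

In this paper, we replace these arguments with one lemma about linear
equations, proved by substituting an equation into itself. The method is a
classical one from the theory of semirings (Section~\ref{sec:related}); our
contribution is the resulting proof, including its treatment of partial
addition. After explaining the idea (Section~\ref{sec:overview}), we fix the
setting (Section~\ref{sec:semantics}) and state the theorems
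(Section~\ref{sec:whp}). Appendix~\ref{app:main} contains the entire proof of
the two equations above, starting from the axioms.

Over a total semiring the equations hold unconditionally. Over a partial one,
the second holds whenever its left side is defined. We show that this proviso
is unavoidable for the original rules, and that a change to the loop rule
removes it for inputs that have a total mass (Section~\ref{sec:properties}).

\section{Overview: Unrolling a Loop from Both Ends}\label{sec:overview}

Suppose for now that all sums exist. Regard $f$ as a row vector and $\sem{C}$ as
a matrix indexed by states. The claim about $\spn$ becomes
$\SP{C}(f)=f\sem{C}$. For sequencing this is associativity, and for choice it
is distributivity.

For a loop, let $A$ be the matrix of one round and $B$ the matrix of the exit.
The strongest post appends rounds on the right, whereas the semantics prepends
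them on the left:
\[
 \SP{\mathit{loop}}(f)=(\lfp X.\ f\oplus XA)\,B,
 \qquad\qquad
 \sem{\mathit{loop}}=\lfp Y.\ B\oplus AY.
\]
Any solution of $X=f\oplus XA$ satisfies
$X=f\oplus fA\oplus\dots\oplus fA^{n-1}\oplus XA^n$. It therefore lies above the
series $\bigoplus_n fA^n$, which is itself a solution and hence the least one.
In the same way, the least $Y$ is $\bigoplus_n A^nB$. What remains is
\[
 \Bigl(\bigoplus_n fA^n\Bigr)B \;=\; f\Bigl(\bigoplus_n A^nB\Bigr),
\]
and both sides multiply out to $\bigoplus_n fA^nB$.

The same calculation works when addition is partial, because \emph{a part of an
existing sum exists}. In particular, the existence of a solution $X$ guarantees
the existence of the series below it.

\section{Syntax and Semantics}\label{sec:semantics}

We use the language of~\cite{whp}, written in matrix notation. The symbol
$\simeq$ means that one side exists iff the other does, and that they are then
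equal. An expression exists only if its subexpressions do.

\subsection{Weights and Their Sums}

Fix a partial semiring $\langle U,\oplus,\odot,\zero,\one\rangle$. Addition is
commutative and may be partial. Multiplication is total and need not be
commutative. The \emph{natural order}, given by $u\le v$ iff $u\oplus w=v$ for
some $w$, is assumed to be a partial order. Addition extends to countable
families, subject to three laws.
\begin{enumerate}
\item[(S1)] \emph{Regrouping.} If the sets $J_k$ partition $I$, then
 $\bigoplus_{i\in I}u_i\simeq\bigoplus_k\bigoplus_{i\in J_k}u_i$.
\item[(S2)] \emph{Distributivity.} If $\bigoplus_i u_i$ exists, then
 $v\odot\bigoplus_i u_i=\bigoplus_i v\odot u_i$ and
 $(\bigoplus_i u_i)\odot v=\bigoplus_i u_i\odot v$.
\item[(S3)] \emph{Finite approximation.} A sum exists iff all its finite
 subsums do, and it is then their supremum.
\end{enumerate}
The semiring is \emph{total} if all sums exist. The Boolean and tropical
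semirings are total, while $\Prob=\langle[0,1],+,\cdot,0,1\rangle$ is not.

Laws (S1) and (S2) are the completeness assumption of~\cite{whp}. Law (S3) is
the usual meaning of an infinite sum in a continuous semiring~\cite{olmeta}.
It is not listed in~\cite{whp}, but the proof there exchanges infinite sums with
suprema of chains, and this exchange gives (S3) when applied to the truncations
of a family. Example~\ref{ex:finitary} shows that it cannot be omitted.

\subsection{States, Quantities, and Matrices}

Let $\Sigma$ be the countable set of \emph{states}, which map finitely many
variables to $\Nat$. We write $\sigma[x/\alpha]$ for $\sigma$ with $x$ set to
$\alpha$, and $e(\sigma)$ for the value of an expression $e$ in $\sigma$.
A \emph{quantity} is an element of $\Quant=U^\Sigma$. Operations on quantities
are pointwise, and $f[x/e](\sigma)=f(\sigma[x/e(\sigma)])$. The bracket
$[\varphi]$ is $\one$ where $\varphi$ holds and $\zero$ elsewhere.

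Matrices over $U$ have countable index sets, are added and ordered entrywise,
and are multiplied by $(PQ)(i,k)=\bigoplus_j P(i,j)\odot Q(j,k)$. A sum or
product exists if all of its entries do. Quantities serve as row or column
vectors. For a weight expression $e$, put
$D_e(\sigma,\tau)=e(\sigma)\odot[\sigma=\tau]$. Products with $D_e$ always
exist, and $fD_e=f\odot e$.

\subsection{Weighted Programs}

A program is an assignment, a nondeterministic assignment, a weighting, a
sequential composition, a choice, or an iteration. Its semantics is the
following $\Sigma\times\Sigma$ matrix:
\begin{align*}
 \sem{\ASG}(\sigma,\tau)&=\bigl[\sigma[x/e(\sigma)]=\tau\bigr] &
 \sem{\SEQ{C_1}{C_2}}&=\sem{C_1}\sem{C_2}\\
 \sem{\HAV}(\sigma,\tau)&=\textstyle\bigoplus_{\alpha\in\Nat}
       \bigl[\sigma[x/\alpha]=\tau\bigr] &
 \sem{\CHO{C_1}{C_2}}&=\sem{C_1}\oplus\sem{C_2}\\
 \sem{\WGT{e}}&=D_e &
 \sem{\ITER}&=\lfp Y.\ D_{e'}\oplus D_e(\sem{C}\,Y).
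\end{align*}
Here $\lfp Z.\,\Phi(Z)$ is the least solution of $Z=\Phi(Z)$, if there is one.
As in~\cite{whp}, we consider only programs whose semantics exists. These
include all programs over a total semiring (by Lemma~\ref{lem:series}), and all
programs that~\cite{whp} admits over a partial one (by
Proposition~\ref{prop:repair}).

\section{Characterizing Quantitative Weakest Hyper Pre}\label{sec:whp}

\begin{table}[t]
\renewcommand{\arraystretch}{1.3}
\begin{adjustbox}{max width=\linewidth}
\begin{tabular}{lll}
\toprule
program & $\spn\sem{\cdot}(f)$ & $\wpn\sem{\cdot}(g)$\\
\midrule
$\ASG$ & $\bigoplus_\alpha f[x/\alpha]\odot\bigl[x=e[x/\alpha]\bigr]$ & $g[x/e]$\\
$\HAV$ & $\bigoplus_\alpha f[x/\alpha]$ & $\bigoplus_\alpha g[x/\alpha]$\\
$\WGT{e}$ & $f\odot e$ & $e\odot g$\\
$\SEQ{C_1}{C_2}$ & $\SP{C_2}(\SP{C_1}(f))$ & $\WP{C_1}(\WP{C_2}(g))$\\
$\CHO{C_1}{C_2}$ & $\SP{C_1}(f)\oplus\SP{C_2}(f)$ & $\WP{C_1}(g)\oplus\WP{C_2}(g)$\\
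$\ITER$ & $\bigl(\lfp X.\ f\oplus\SP{C}(X\odot e)\bigr)\odot e'$
        & $\lfp X.\ e'\odot g\oplus e\odot\WP{C}(X)$\\
\bottomrule
\end{tabular}
\end{adjustbox}
\medskip
\caption{The strongest post and weakest pre of~\cite{whp}.}
\label{tab:rules}
\end{table}

\subsection{The Strongest Post as a Matrix Product}

Table~\ref{tab:rules} defines the transformers $\spn$ and $\wpn$. Each turns out
to be multiplication by $\sem{C}$.

\begin{theorem}[Characterization of $\spn$]\label{thm:sp}
For every program $C$ and quantity $f$ such that $\SP{C}(f)$ exists,
\[
 \SP{C}(f)(\tau)\;=\;\bigoplus_{\sigma\in\Sigma}
 f(\sigma)\odot\sem{C}(\sigma,\tau)\qquad\text{for all }\tau\in\Sigma.
\]
Over a total semiring, $\SP{C}(f)$ always exists.
\end{theorem}

The mirror image of the proof yields the weighted versions of Kozen's
duality~\cite{kozen85} that appear as Theorems 4.4 and 4.5 in~\cite{whp}.

\begin{theorem}[Forward--Backward Dualities]\label{thm:wp}
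If $\WP{C}(g)$ exists, as it always does over a total semiring, then it equals
$\sem{C}\,g$. If $\SP{C}(f)$ exists too, then
\[
 \bigoplus_\tau \SP{C}(f)(\tau)\odot g(\tau)\;\simeq\;
 \bigoplus_\sigma f(\sigma)\odot\WP{C}(g)(\sigma).
\]
\end{theorem}

\subsection{From Quantities to Hyperquantities}

A \emph{hyperquantity} is an arbitrary function $F\colon\Quant\to[0,\infty]$.
On its values, $(\oplus,\odot)$ may be read as $(+,\cdot)$ with
$0\cdot\infty=0$, or as $(\sup,\min)$. For $\nu\in\Quant$, the hyperquantity
$[\nu]$ sends $\nu$ to the unit of $\odot$ and every other quantity to $0$.
We let a hyperquantity return $0$ on an undefined argument; over a total
semiring this never occurs.

\begin{definition}[Weakest Hyper Pre~\cite{whp}]\label{def:whp}
If $C$ is atomic or an iteration, then $\WHP{C}(F)(f)$ is $F$ applied to the
$\spn$ entry for $C$ in Table~\ref{tab:rules}. The other two rules are
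\begin{align*}
 \WHP{\SEQ{C_1}{C_2}}(F)&=\WHP{C_1}\bigl(\WHP{C_2}(F)\bigr),\\
 \WHP{\CHO{C_1}{C_2}}(F)&=\bigoplus_{\nu_1,\nu_2\in\Quant}F(\nu_1\oplus\nu_2)
   \odot\WHP{C_1}([\nu_1])\odot\WHP{C_2}([\nu_2]).
\end{align*}
\end{definition}

We can now state the main theorem.

\begin{theorem}[Characterization of $\whpn$]\label{thm:whp}
For every program $C$, hyperquantity $F$, and quantity $f$,
\[
 \WHP{C}(F)(f)\;=\;F\bigl(\SP{C}(f)\bigr).
\]
Whenever $\SP{C}(f)$ exists, and so always over a total semiring, this value is
$F\bigl(\lambda\tau.\ \bigoplus_\sigma f(\sigma)\odot\sem{C}(\sigma,\tau)\bigr)$.
\end{theorem}

\section{Properties of the Hypotheses}\label{sec:properties}

This section explains our two provisos. The proofs of the theorems above do
not depend on it.

\subsection{Infinite Sums}

Completeness, together with Scott continuity of the binary operations, is not
enough for Theorem~\ref{thm:sp}.

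\begin{example}[Failure without (S3)]\label{ex:finitary}
Take $U=\{0,1,\infty\}$ with the usual product and $0\cdot\infty=0$. Let a sum
be $\infty$ if it has infinitely many nonzero terms, and its largest term
otherwise. Then (S1) and (S2) hold, and the binary operations are Scott
continuous because $U$ is finite. Let $x$ be the only variable,
$C=(x:=x-1)^{\langle[x>0],[x=0]\rangle}$, and $f=1$. The forward equation is
$X(n)=1\oplus X(n+1)$, with least solution $X=1$, so $\SP{C}(f)(0)=1$. However,
$\bigoplus_n f(n)\odot\sem{C}(n,0)=\bigoplus_n 1=\infty$.\hfill$\triangleleft$
\end{example}

\subsection{Partial Semirings}

Two weight expressions are \emph{compatible} if their sum exists in every state.
Call a program \emph{guarded} if it has no nondeterministic assignment, each
choice has the form $\CHO{\SEQ{\WGT{e_1}}{C_1}}{\SEQ{\WGT{e_2}}{C_2}}$ with
$e_1,e_2$ compatible, and each iteration has compatible $e,e'$. This is the
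restriction that~\cite{whp} imposes over partial semirings. It does not ensure
that $\spn$ exists.

\begin{example}[An Undefined Strongest Post]\label{ex:undefined}
Over $\Prob$, let $C=(\WGT{1})^{\langle 1/2,\,1/2\rangle}$ and let $f$ be the
point mass at $\sigma$. The program is guarded, and $\sem{C}$ is the identity
matrix. The forward equation demands $X(\sigma)=1+X(\sigma)/2$, which has no
solution in $[0,1]$.\hfill$\triangleleft$
\end{example}

The forward fixed point counts expected visits to the loop head, and these can
exceed $1$. The remedy is to apply the exit weight before summing. Let $\spn'$
have the rules of $\spn$, except that
\[
 \SPx{\ITER}(f)=\bigoplus_{n\in\Nat}\bigl(S^n(f)\odot e'\bigr),
 \qquad\text{where}\quad S(X)=\SPx{C}(X\odot e).
\]
A family of weights is \emph{summable} if its sum exists. The summable
quantities over $\Prob$ are the subdistributions.

\begin{proposition}[Repaired Iteration Rule]\label{prop:repair}
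Let $U$ have a greatest element $\top$, as assumed in~\cite{whp}, and let $C$ be
guarded. Then $\sem{C}$ exists, and for every summable $f$, the quantity
$\SPx{C}(f)$ exists and equals $f\sem{C}$. If $\spn'$ replaces $\spn$ in
Definition~\ref{def:whp}, the resulting transformer sends $F$ to a
hyperquantity with value $F(f\sem{C})$ at every such $f$.
\end{proposition}

\section{Related Work}\label{sec:related}

\subsubsection*{Predicate Transformers}
The calculus and Theorems~\ref{thm:sp}, \ref{thm:wp}, and~\ref{thm:whp} are due
to Zhang et al.~\cite{whp}, who build on the strongest post of Zhang and
Kaminski~\cite{qsp}. Theirs is the only earlier proof of these statements that
we know. Our short step from $\spn$ to $\whpn$ is their argument. They also
write the forward fixed point as a series, without proof, when deriving rules
for linear hyperquantities, but do not use it to characterize $\spn$. The
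duality of forward and backward linear maps goes back to Kozen~\cite{kozen85}.

\subsubsection*{Matrices over Semirings}
That $A^*B$ is the least solution of $Y=B\oplus AY$ over a continuous semiring
is classical~\cite{kuich}, and solving left and right linear inequalities with
the same star is the basis of Kleene algebra~\cite{kozen94}.
Lemma~\ref{lem:series} adapts this fact to partially defined maps.
Sedl\'ar~\cite{sedlar} interprets weighted programs as matrices over total
semirings, taking the series as the definition of iteration. Partial sums
obeying (S1), and iteration as such a sum, are central to Manes and
Arbib~\cite{manes}. Complete semirings that violate (S3) are well known; see
Karner~\cite{karner}. The use of $\top$ in Proposition~\ref{prop:repair} follows
Zilberstein's well-definedness argument for Outcome Logic~\cite{olmeta}.

\subsubsection*{Forward Semantics of Loops}
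For probabilistic programs, Haase et al.~\cite{haase} identify the forward fixed
point with the \emph{occupation measure}, which is the phenomenon behind
Example~\ref{ex:undefined}. Ma et al.~\cite{ma} expand it as a series, using
Kleene iteration and continuity. Weighted NetKAT~\cite{wnetkat} also
characterizes iteration as a least fixed point by Kleene's theorem, over
$\omega$-continuous semirings.

\section{Conclusion}

The forward and backward descriptions of a weighted loop are two bracketings of
one series. Once this is made explicit, the characterization of $\whpn$ follows
from the associative and distributive laws, as do the dualities between $\spn$
and $\wpn$. The series also locates the sum that can fail to exist over a
partial semiring, and shows how to avoid it.

\appendix

\section{Proof of the Main Theorem}\label{app:main}

A reader interested only in total semirings may ignore all remarks about
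existence and domains.

\subsection{Matrices and Linear Equations}

\begin{lemma}[Matrix Laws]\label{lem:laws}\leavevmode
\begin{enumerate}
\item[(a)] If $PQ$ and $QR$ exist, then $(PQ)R\simeq P(QR)$.
\item[(b)] If $\bigoplus_n P_n$ exists, then
 $(\bigoplus_n P_n)Q\simeq\bigoplus_n P_nQ$ and
 $Q(\bigoplus_n P_n)\simeq\bigoplus_n QP_n$.
\item[(c)] Decreasing the operands of an existing sum or product leaves it
 defined and does not increase it.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), expand an entry using (S2). The two sides are then the two
orders of one double sum, so (S1) applies. For (c), write each old operand as
the new one plus a remainder. By (S1) and (b), the old result is the new one
plus a remainder.
\end{proof}

For partial maps on matrices, write $K\sqsubseteq L$ if $K$ is the restriction
of $L$ to a downward closed subset of its domain.

\begin{lemma}[Least Solutions Are Series]\label{lem:series}
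Let $L$ be $Z\mapsto ZA$ or $Z\mapsto AZ$, and let $K\sqsubseteq L$. Then
$\lfp Z.\ b\oplus K(Z)$ exists iff $s=\bigoplus_{n\in\Nat}L^n(b)$ exists and lies
in the domain of $K$. In that case it equals $s$.
\end{lemma}

\begin{proof}
If $s$ exists and lies in the domain of $K$, then it is a solution, since
$s=b\oplus\bigoplus_n L(L^n(b))=b\oplus L(s)$ by (S1) and
Lemma~\ref{lem:laws}(b). Now let $Z$ be any solution. Substituting
$Z=b\oplus L(Z)$ into itself and using Lemma~\ref{lem:laws}(b) gives, for every $n$,
\[
 Z\;=\;b\oplus L(b)\oplus\dots\oplus L^{n-1}(b)\oplus L^n(Z).
\]
So every finite subsum of the series exists and is at most $Z$. By (S3), $s$
exists and $s\le Z$. As $Z$ lies in the domain of $K$, so does $s$.
\end{proof}

\subsection{Proof of the Characterization of $\spn$, Theorem~\ref{thm:sp}}
\label{app:sp}

\begin{proof}
We show $\SP{C}\sqsubseteq(f\mapsto f\sem{C})$ by structural induction on $C$,
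beginning with the values.

\paragraph{The atomic statements}
For either kind of assignment, column $\tau$ of the semantics vanishes outside
the distinct states $\tau[x/\alpha]$, $\alpha\in\Nat$. Its entry at
$\tau[x/\alpha]$ is $[\tau(x)=e(\tau[x/\alpha])]$ for $\ASG$, and $\one$ for
$\HAV$. Multiplying $f$ by this column gives the rule in
Table~\ref{tab:rules}. For weighting, $f\odot e=fD_e$.

\paragraph{The sequential composition and the choice}
Put $M_i=\sem{C_i}$. By the induction hypothesis, the two rules return
$(fM_1)M_2$ and $fM_1\oplus fM_2$. By Lemma~\ref{lem:laws}(a,b), these equal
$f(M_1M_2)$ and $f(M_1\oplus M_2)$.

\paragraph{The iteration $\ITER$}
Put $A=D_e\sem{C}$ and $B=D_{e'}$. The induction hypothesis and
Lemma~\ref{lem:laws}(a,c) give
\[
 \bigl(X\mapsto\SP{C}(X\odot e)\bigr)\sqsubseteq(X\mapsto XA)
 \qquad\text{and}\qquad
 \bigl(Y\mapsto D_e(\sem{C}\,Y)\bigr)\sqsubseteq(Y\mapsto AY).
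\]
Lemma~\ref{lem:series} therefore applies to both fixed points. Write $fA^n$ for
$(\cdots(fA)\cdots)A$ and $A^nB$ for $A(\cdots(AB)\cdots)$. Whenever the left
side exists,
\begin{equation}\label{eq:loop}
 \SP{\ITER}(f)
 =\Bigl(\bigoplus_n fA^n\Bigr)B
 =\bigoplus_n (fA^n)B
 =\bigoplus_n f(A^nB)
 =f\Bigl(\bigoplus_n A^nB\Bigr)
 =f\sem{\ITER}.
\end{equation}
The second and fourth steps are Lemma~\ref{lem:laws}(b). The third applies
Lemma~\ref{lem:laws}(a) $n$ times, which is allowed because every $fA^i$ and
$A^jB$ exists, being a term of one of the two series.

\paragraph{The domains}
Each rule requires only that some sums and products, monotone in $f$, exist and
lie in domains of subprograms. For the iteration this is the criterion of
Lemma~\ref{lem:series}. Those domains are downward closed by the induction
hypothesis, so by Lemma~\ref{lem:laws}(c) the requirements persist when $f$
decreases. Over a total semiring they hold for every $f$, again by induction.
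\end{proof}

\subsection{Proof of the Characterization of $\whpn$, Theorem~\ref{thm:whp}}
\label{app:whp}

\begin{proof}
We prove the first equation by structural induction, for all $F$ and $f$. For
atomic statements and iterations it is Definition~\ref{def:whp}.

\paragraph{The sequential composition}
Using the induction hypothesis twice,
\[
 \WHP{C_1}\bigl(\WHP{C_2}(F)\bigr)(f)
 =\WHP{C_2}(F)\bigl(\SP{C_1}(f)\bigr)
 =F\bigl(\SP{C_2}(\SP{C_1}(f))\bigr).
\]

\paragraph{The choice}
By the induction hypothesis, $\WHP{C_i}([\nu_i])(f)$ is the unit if
$\nu_i=\SP{C_i}(f)$, and $0$ otherwise. The sum thus collapses to
$F(\SP{C_1}(f)\oplus\SP{C_2}(f))$.

\smallskip\noindent
In both cases, an undefined argument makes both sides $0$. The second assertion
of the theorem now follows from Theorem~\ref{thm:sp}.
\end{proof}

\section{Proofs of the Additional Results}

\subsection{Proof of the Dualities, Theorem~\ref{thm:wp}}

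\begin{proof}
We show $\WP{C}\sqsubseteq(g\mapsto\sem{C}\,g)$ by structural induction. Row
$\sigma$ of $\sem{\ASG}$ has a single $\one$, at $\sigma[x/e(\sigma)]$, and row
$\sigma$ of $\sem{\HAV}$ has $\one$ at each $\sigma[x/\alpha]$. All other entries
are $\zero$. Together with $D_eg=e\odot g$, this settles the atomic statements.
Sequencing and choice are Lemma~\ref{lem:laws}(a,b). For the iteration, take
$A$ and $B$ as in Appendix~\ref{app:sp}. Then
$(X\mapsto e\odot\WP{C}(X))\sqsubseteq(X\mapsto AX)$, so
Lemmas~\ref{lem:series} and~\ref{lem:laws} give
\[
 \WP{\ITER}(g)=\bigoplus_n A^n(Bg)=\bigoplus_n(A^nB)g=\sem{\ITER}\,g
\]
whenever the left side exists. The argument about domains is unchanged. The
last assertion reads $(f\sem{C})g\simeq f(\sem{C}g)$, which is
Lemma~\ref{lem:laws}(a).
\end{proof}

\subsection{Proof of the Repaired Iteration Rule, Proposition~\ref{prop:repair}}

\begin{proof}
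Call a matrix \emph{bounded} if each of its rows is summable. We first show:
\begin{center}
$(\ast)$\quad if $P$ and $Q$ are bounded, then $PQ$ exists and is bounded.
\end{center}
Fix a row $(p_j)$ of $P$, and choose $w_j$ with
$w_j\oplus\bigoplus_k Q(j,k)=\top$. By (S2),
\[
 \Bigl(\bigoplus_j p_j\Bigr)\odot\top
 =\bigoplus_j\Bigl(p_j\odot w_j\;\oplus\;\bigoplus_k p_j\odot Q(j,k)\Bigr).
\]
By (S1), the family $(p_j\odot Q(j,k))_{j,k}$ is summable, and grouping it by $k$
proves $(\ast)$. Applying $(\ast)$ to the rows $(e_1(\sigma),e_2(\sigma))$ shows
that $D_{e_1}M_1\oplus D_{e_2}M_2$ exists and is bounded whenever $e_1,e_2$ are
compatible and $M_1,M_2$ are bounded.

\paragraph{The semantics}
We show by induction that $\sem{C}$ exists and is bounded for guarded $C$.
Assignments and weightings have at most one nonzero entry per row. Sequencing
and choice were just covered. For an iteration, let $A=D_e\sem{C}$ and
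$B=D_{e'}$. The matrices $Y_0=\zero$ and $Y_{n+1}=B\oplus D_e(\sem{C}\,Y_n)$
exist and are bounded for the same reason, and $Y_n=\bigoplus_{k<n}A^kB$ by
Lemma~\ref{lem:laws}(a,b). Thus, for each $\sigma$, every finite subfamily of
$((A^kB)(\sigma,\tau))_{k,\tau}$ is summable. By (S3) and (S1),
$Y=\bigoplus_k A^kB$ exists and is bounded. Then $\sem{C}\,Y$ exists by $(\ast)$,
so $Y=\sem{\ITER}$ by Lemma~\ref{lem:series}.

\paragraph{The transformers}
For summable $f$ and guarded $C$, the product $f\sem{C}$ exists and is summable
by $(\ast)$. We show by induction that it equals $\SPx{C}(f)$. The atomic cases
are as in Appendix~\ref{app:sp}. For sequencing and choice, all arguments passed
to subprograms are summable, so the induction hypothesis and
Lemma~\ref{lem:laws}(a,b) apply. For an iteration, they show that $S^n(f)$
exists, equals $fA^n$, and is summable. Reading the last three steps
of~\eqref{eq:loop} from right to left gives
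\[
 f\sem{\ITER}=\bigoplus_n f(A^nB)=\bigoplus_n (fA^n)B=\SPx{\ITER}(f).
\]
Finally, the induction in Appendix~\ref{app:whp} does not depend on the form of
the iteration rule, so it applies equally to $\spn'$.
\end{proof}

\end{document}
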